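\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\fg}{\mathfrak g}
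\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Log canonical foliations of arbitrary rank]{A first-order criterion for \\ log canonical foliations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation with locally free tangent sheaf on a normal complex variety. We prove that $\sF$ is log canonical at a point exactly when its isotropy Lie algebra there has no nonzero nilpotent element. In rank one, this is a well-known criterion of McQuillan. We also prove that both conditions are equivalent to the logarithmic extension of all leafwise differential forms and tensors to every birational model.

The proof rests on a bound for the poles of vector fields tangent to an arbitrary log canonical foliation, obtained by moving valuations along formal flows. It uses neither resolution of foliations nor the minimal model program. As an application, the extension theorem of Greb--Kebekus--Kov\'acs--Peternell holds for all log canonical foliations of rank two, in any dimension.
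\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Motivation}

Log canonical singularities of foliations are defined by infinitely many inequalities, one for each divisor over the ambient variety. For varieties, a log resolution reduces these to finitely many. For foliations by curves there is a much better substitute.

\begin{thm}[{McQuillan's criterion, see \cite[Fact I.ii.4]{MP13}}] \label{thm:McQ}
Let $X$ be a normal complex variety and $\sF$ a foliation of rank one, generated near $x \in X$ by a vector field $\delta$ that vanishes at $x$. Then $\sF$ is log canonical at $x$ if and only if the endomorphism of $\fm_x/\fm_x^2$ induced by $\delta$ is not nilpotent. \qed
\end{thm}

\subsection*{Importance}
Theorem~\ref{thm:McQ} identifies a notion from birational geometry with the elementary singularities of differential equations. It is basic to the theory of canonical models \cite{McQ08} and to the resolution of foliations by curves on threefolds \cite{MP13}. This raises the following problem.

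\begin{prb} \label{prb}
Let $\sF$ be a foliation of any rank $r$ which is generated by $r$ vector fields. Can log canonicity of $\sF$ be read off from their $1$-jets?
\end{prb}

\subsection*{Earlier work}
The results in higher rank known to us assume a normal form. Simple singularities of corank one, in the sense of Cano \cite{Can04}, are canonical \cite{CS21}, and toric foliations are treated combinatorially in \cite{CC23}.

At the other extreme, $\sF = T_X$, Problem~\ref{prb} meets the Lipman--Zariski problem. Druel \cite{Dru14} and Graf--Kov\'acs \cite{GK14} proved that a log canonical variety with locally free tangent sheaf is smooth, and Bergner \cite{Ber21} studied the logarithmic version. A counterexample without the log canonical hypothesis was recently announced in \cite{Ope26}. These positive results are closely tied to the extension theorem for differential forms on log canonical pairs \cite{GKK10, GKKP11}. Its proof uses Hodge theory and the minimal model program, and we are not aware of a counterpart for general foliations.

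\subsection{Main result}

We solve Problem~\ref{prb} in all ranks and dimensions, allowing a singular ambient space and a reduced boundary.

Let $\sE \subset T_X$ be locally free and closed under the Lie bracket. Its \emph{isotropy algebra} at $x$ is
\[ \fg_x := \ker \bigl( \sE_x/\fm_x \sE_x \to T_x X \bigr). \]
Linear parts define a representation of $\fg_x$ on the space $N_x^* \subset \fm_x/\fm_x^2$ of covectors annihilated by $\sE$. By the \emph{eigenvalues} of $e \in \fg_x$ we mean its eigenvalues on $N_x^*$, and $e$ is \emph{nilpotent} if they are all zero. The remaining terminology is fixed in Sections~\ref{sec:notation} and~\ref{sec:lattices}.

\begin{thm}[First-order criterion for log canonicity] \label{thm:main}
Let $(\sF, D)$ be a reduced foliated pair on a normal complex variety $X$, and assume that $\sE := \sF(-\log D)$ is locally free. For a closed point $x \in X$, the following are equivalent.
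\begin{enumerate}
\item\label{it:lc} The pair $(\sF, D)$ is log canonical at $x$.
\item\label{it:nil} The Lie algebra $\fg_x$ contains no nonzero nilpotent element.
\item\label{it:ext} For all $m \ge 1$, every section of $(\sE^*)^{\otimes m}$ near $x$ has at most logarithmic poles along every divisor over $X$ whose center contains $x$.
\end{enumerate}
\end{thm}

Log canonicity therefore forces strong symmetry. The algebra $\fg_x$ is abelian, and a torus of dimension at least $\dim \fg_x$ acts faithfully on the formal germ of the foliation, see Proposition~\ref{prp:formal}. On a smooth variety, reflexive sheaves are locally free in codimension two, so Theorem~\ref{thm:main} applies to \emph{every} foliation away from a subset of codimension three.

\subsection{Outline of the proof}

The central implication is $(\ref{it:lc}) \Rightarrow (\ref{it:ext})$.

\subsubsection{A model case}
Let $\sF$ be free with basis $\varepsilon_1, \varepsilon_2$. Suppose that along some divisor $E = \{ u = 0 \}$ over $X$, the fields $u^b \varepsilon_1$ and $u^{-a} \varepsilon_2$ form a logarithmic frame, with $a, b > 0$. The form dual to $\varepsilon_2$ then has a pole that is worse than logarithmic. The log discrepancy of $E$ is $b - a$, so $E$ itself need not violate log canonicity.

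The pole of $\varepsilon_1$ means that its flow moves the valuation $\ord_E$. Averaging the valuation along the flow removes almost all of this pole, and the resulting valuation has log discrepancy at most $-a + s$, with $s > 0$ as small as we like. Hence $\sF$ is not log canonical.

\subsubsection{The general case}
Flows are transcendental, so we must show that the averaged valuation comes from a divisor. Lemma~\ref{lem:div} does this by counting bounded derivations. The implication $(\ref{it:ext}) \Rightarrow (\ref{it:nil})$ uses a weighted blowup, as in rank one. For $(\ref{it:nil}) \Rightarrow (\ref{it:ext})$, we attach an invariant formal ideal to each weight of $\fg_x$, and we restrict its leading terms to a divisor along which some form has a pole.

\subsection{Further results}

The flow argument does not need local freeness. In the next statement, $A(E)$ is the log discrepancy and $\ord_E$ is the order in a logarithmic frame.

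\begin{thm}[Pole bound] \label{thm:pole}
Let $(\sF, D)$ be a reduced foliated pair of rank $r$ on a normal variety $X$, with $K_\sF + D$ $\Q$-Cartier. Assume that it is log canonical at $x$. Let $\delta_1, \dots, \delta_k$ be sections of $\sF(-\log D)$ near $x$, where $0 \le k \le r$. Then
\[ \ord_E (\delta_1 \wedge \dots \wedge \delta_k) \ge - A(E) \]
for every divisor $E$ over $X$ whose center contains $x$.
\end{thm}

\subsection{Applications}

The first application holds for arbitrary tangent sheaves.

\begin{cor}[Extension of leafwise forms] \label{cor:forms}
Let $(\sF, D)$ be a log canonical reduced foliated pair of rank $r$. Then reflexive logarithmic leafwise forms of degree $r - 1$ or $r$ have at most logarithmic poles along all divisors over $X$. For $r = 2$, the extension theorem thus holds in every degree.
\end{cor}

For $\sF = T_X$, this statement goes back to \cite{GKK10}. An analogue for $F$-pure pairs, also based on contraction with vector fields, is \cite[Thm.~A]{Kaw26}. If $\sF(-\log D)$ is not locally free, our method does not reach the degrees $1, \dots, r - 2$, and we leave these open.

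\begin{cor}[Canonical singularities] \label{cor:can}
Let $\sF$ be a locally free foliation. Assume that no isotropy algebra contains a nonzero element all of whose eigenvalues are non-negative integers. Then $\sF$ is canonical.
\end{cor}

\begin{cor}[Trivial tangent sheaf] \label{cor:trivial}
Let $\sF \cong \cO_X^{\oplus r}$ be a foliation on a normal projective variety. Then $\sF$ is log canonical if and only if no nonzero element of $H^0(X, \sF)$ generates an algebraic action of the additive group. In that case, the Lie algebra $H^0(X, \sF)$ is abelian.
\end{cor}

\subsection{Outline of the paper}

Part~\ref{part:I} expresses discrepancies in terms of lattices. Part~\ref{part:II} proves Theorem~\ref{thm:pole}. Theorem~\ref{thm:main} is proved in Part~\ref{part:III}, where we also give examples. The corollaries are derived in Part~\ref{part:IV}.

\part{PRELIMINARIES} \label{part:I}

\section{Notation and conventions} \label{sec:notation}

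\subsection{Varieties}
The ground field is $\C$, and all derivations are $\C$-linear. The letter $X$ denotes a normal variety of dimension $n$ with function field $K$. A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with a proper birational morphism $\pi \colon Y \to X$. Its \emph{center} is $\pi(E)$. We write $\cO_E \subset K$ for its valuation ring and $v_E$ for its valuation.

\subsection{Foliated pairs}
A \emph{foliation} is a saturated subsheaf $\sF \subset T_X$ of rank $r \ge 1$ which is closed under the Lie bracket. Its generic stalk $\sF_K \subset \Der(K)$ determines a foliation $\sF_Y$ on every birational model $Y$. The canonical divisor is defined by $\cO_X(-K_\sF) \cong \det \sF$. Put $\epsilon(E) = 0$ if $E$ is $\sF_Y$-invariant, and $\epsilon(E) = 1$ otherwise.

A \emph{reduced foliated pair} $(\sF, D)$ consists of a foliation and a reduced divisor, possibly zero, without invariant components. The sheaf
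\[ \sE = \sF(-\log D) := \sF \cap T_X(-\log D) \]
is reflexive and closed under the bracket, and $\det \sE \cong \cO_X(-K_\sF - D)$. Sections of $(\bigwedge^p \sE)^*$ are called \emph{reflexive logarithmic leafwise $p$-forms}.

\subsection{Discrepancies}
If $K_\sF + D$ is $\Q$-Cartier, write
\[ K_{\sF_Y} = \pi^*(K_\sF + D) + \sum a(E) \, E, \qquad A(E) := a(E) + \epsilon(E). \]
The pair is \emph{log canonical at $x$} if $A(E) \ge 0$ for all $E$ whose center contains $x$, and \emph{log canonical} if this holds at every point. For $D = 0$, the foliation is \emph{canonical} if $a(E) \ge 0$ for all $E$. See \cite{McQ08, CS21}.

\section{Logarithmic lattices} \label{sec:lattices}

Let $E$ be a divisor over $X$. Choose a uniformizer $u \in \cO_E$, and units $y_2, \dots, y_n$ whose residues form a transcendence basis of the residue field. The module
\[ T_E := \{ \xi \in \Der(K) \mid v_E(\xi f) \ge v_E(f) \text{ for all } f \in K \} \]
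is the stalk of $T_Y(-\log E)$ at the generic point of $E$. It is free over $\cO_E$, with basis $u \partial_u, y_2 \partial_{y_2}, \dots, y_n \partial_{y_n}$. The submodule $\sF_E := \sF_K \cap T_E$ is saturated, hence a direct summand of rank $r$.

\begin{dfn}[Logarithmic order]
Let $W$ be $\Der(K)$, or a vector space built from $\sF_K$ by duals, tensor powers and exterior powers. Let $W_E \subset W$ be the lattice induced by $T_E$ or $\sF_E$. For $\sigma \in W$, set
\[ \ord_E \sigma := \sup \{ j \in \Z \mid u^{-j} \sigma \in W_E \}. \]
A covariant tensor $\sigma$ has \emph{at most logarithmic poles} along $E$ if $\ord_E \sigma \ge 0$.
\end{dfn}

In particular, $v_E(\xi f) \ge v_E(f) + \ord_E \xi$ for every derivation $\xi$.

\begin{lem}[Log discrepancy as an order] \label{lem:A}
Let $\omega \in (\det \sF_K^*)^{\otimes N}$ generate $\cO_X(N(K_\sF + D))$ at the generic point of the center of $E$. Then $\ord_E \omega = N \cdot A(E)$.
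\end{lem}

\begin{proof}
Let $\sG$ be the stalk of $\sF_Y$ at the generic point of $E$. With respect to the lattice $\sG$, the order of $\omega$ is $N a(E)$. The lattice $\sF_E$ is the kernel of the map $\sG \to \cO_E/(u)$, $\xi \mapsto \xi u$. Hence it has colength $\epsilon(E)$ in $\sG$.
\end{proof}

\part{VALUATIONS AND FORMAL FLOWS} \label{part:II}

\section{A test for divisorial valuations}

In this section, $L \supset \C$ is a field with a valuation $\tilde v$ that is trivial on $\C$ and takes values in a discrete subgroup of $\Q$. Its valuation ring is $\cO_L$. We fix an embedding $\varphi \colon K \to L$ over $\C$ such that $w := \tilde v \circ \varphi$ is nontrivial. Derivations $K \to L$ are understood with respect to $\varphi$. They form the $n$-dimensional $L$-vector space $\Der(K) \otimes_\varphi L$.

\begin{dfn}
A derivation $\theta \colon K \to L$ is \emph{bounded} if the function $f \mapsto \tilde v(\theta f) - w(f)$ is bounded below on $K^*$. It is \emph{logarithmic} if this function is non-negative.
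\end{dfn}

\begin{lem}[Divisoriality] \label{lem:div}
Assume that there are $n$ linearly independent bounded derivations $K \to L$, and that $w$ has a center on $X$. Then $w$ is a positive multiple of $v_{E'}$ for some divisor $E'$ over $X$.
\end{lem}

\begin{proof}
Bounded derivations form an $L$-subspace, so every derivation is bounded. Let $u$ be a uniformizer of the discrete valuation ring $\cO_w$, and let $y_1, \dots, y_d \in \cO_w$ lift a transcendence basis of the residue field. We have $d \le n - 1$. By a theorem of Zariski \cite[Lem.~2.45]{KM98}, it is enough to prove equality.

If $d < n - 1$, there is a derivation $\theta \ne 0$ which kills $u, y_1, \dots, y_d$. The number
\[ c := \min_{f \in K^*} \bigl( \tilde v(\theta f) - w(f) \bigr) \]
exists because the values are discrete and bounded below. Since $\theta u = 0$, it is attained at a unit $f \in \cO_w$. Let $P$ be the minimal polynomial of the residue of $f$ over the field $\C(y_1, \dots, y_d) \subset \cO_w$. Then $P(f) = uh$ with $h \in \cO_w$, and $P'(f)$ is a unit because the characteristic is zero. Applying $\theta$ gives
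\[ \varphi(P'(f)) \cdot \theta f = \varphi(u) \cdot \theta h. \]
It follows that $c = \tilde v(\theta f) \ge w(u) + c$, which is absurd.
\end{proof}

\begin{lem}[Logarithmic derivations] \label{lem:log}
If $w$ is a positive multiple of $v_{E'}$, then every logarithmic derivation $\theta \in \sF_K \otimes_\varphi L$ lies in $\sF_{E'} \otimes_\varphi \cO_L$.
\end{lem}

\begin{proof}
Write the basis of $T_{E'}$ from Section~\ref{sec:lattices} as $x_1 \partial_{x_1}, \dots, x_n \partial_{x_n}$. The coordinates of $\theta$ in this basis are $\theta(x_i)/\varphi(x_i) \in \cO_L$. So $\theta \in T_{E'} \otimes_\varphi \cO_L$. The assertion follows since $\sF_{E'}$ is a direct summand of $T_{E'}$.
\end{proof}

\section{Proof of Theorem \ref*{thm:pole}}

We use the exponential of a derivation, in the manner of Seidenberg \cite{Sei66}, to deform the valuation $v := v_E$. Comparing two valuations through the Jacobian of a formal family is an idea familiar from the wedges in the Nash problem, cf.~\cite{dFD16}.

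\subsection{Step 1: Setup}

Shrinking $X$ around $x$, we assume that $X = \Spec R$, that the $\delta_i$ lie in $M := H^0(X, \sE)$, and that $\cO_X(N(K_\sF + D))$ is generated by a section $\omega$. For $\zeta_1, \dots, \zeta_r \in \sF_K$, put
\[ \langle \zeta_1, \dots, \zeta_r \rangle := \omega \bigl( (\zeta_1 \wedge \dots \wedge \zeta_r)^{\otimes N} \bigr). \]
We keep this notation after extension of scalars. As $X$ is normal, $\omega$ maps $(\bigwedge^r M)^{\otimes N}$ into $R$.

We may assume that $\delta_1 \wedge \dots \wedge \delta_k \ne 0$. The $K$-span of the $\delta_i$ meets $\sF_E$ in a direct summand. Choose a basis of a complement, and write it as $b_j \xi_j$ for $k < j \le r$, with $b_j \in K$ and $\xi_j \in M$. Set
\[ g := \langle \delta_1, \dots, \delta_k, b_{k+1} \xi_{k+1}, \dots, b_r \xi_r \rangle \in K. \]
By Lemma~\ref{lem:A},
\[ v(g) = N \cdot \bigl( \ord_E (\delta_1 \wedge \dots \wedge \delta_k) + A(E) \bigr). \]
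Our task is to show that $v(g) \ge 0$.

\subsection{Step 2: The averaged valuation}

Let $t = (t_1, \dots, t_k)$ be variables, and fix a rational number $s > 0$. On $R[[t]]$ we have the Gauss valuation
\[ \tilde v \Bigl( \sum_\beta f_\beta t^\beta \Bigr) := \min_\beta \bigl( v(f_\beta) + s |\beta| \bigr). \]
The minimum exists because $v \ge 0$ on $R$. The valuation $\tilde v$ is discrete, and it extends to the fraction field $L$ of $R[[t]]$. On the subfield $K \subset L$ it restricts to $v$.

Derivations of $R$ act on $R[[t]]$ coefficientwise, hence also on $L$. For $\xi \in \Der(R)$ and $h \in L$, we have
\begin{equation} \label{eq:gauss} \tag{$*$}
\tilde v(\xi h) \ge \tilde v(h) + \ord_E \xi, \qquad \tilde v(t_i \partial_{t_i} h) \ge \tilde v(h).
\end{equation}
This is clear for power series, and it passes to quotients by logarithmic differentiation.

Put $\vartheta := t_1 \delta_1 + \dots + t_k \delta_k$. Then $\Phi := \exp(\vartheta)$ is an automorphism of $R[[t]]$ which is the identity modulo $(t)$. We extend it to $L$ and define
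\[ \varphi := \Phi|_K \colon K \to L, \qquad w := \tilde v \circ \varphi. \]

\begin{clm} \label{clm:div}
The valuation $w$ is a positive multiple of $v_{E'}$, for a divisor $E'$ over $X$ with the same center as $E$.
\end{clm}

\begin{proof}
For $f \in R$, we have $\varphi(f) \in f + (t) R[[t]]$. Thus $w(f) \ge 0$, with strict inequality exactly if $v(f) > 0$. So $w$ is nontrivial and has the same center as $v$.

Choose a transcendence basis $x_1, \dots, x_n \in R$ and derivations $\eta_1, \dots, \eta_n$ of $R$ with $\det(\eta_i x_j) \ne 0$. By \eqref{eq:gauss}, the derivations $\eta_i \circ \varphi$ are bounded. They are linearly independent, since the power series $\det(\eta_i \varphi(x_j))$ has nonzero constant term. Now apply Lemma~\ref{lem:div}.
\end{proof}

\subsection{Step 3: The leafwise Jacobian}

Consider the derivations $K \to L$ given by
\[ \theta_i := \partial_{t_i} \circ \varphi \quad (i \le k), \qquad \theta_j := \xi_j \circ \varphi \quad (j > k). \]

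\begin{clm} \label{clm:jac}
The $\theta_i$ lie in $\sF_K \otimes_\varphi L$. The element $\langle \theta_1, \dots, \theta_r \rangle$ of $L$ belongs to $R[[t]]$, and its constant term is $\langle \delta_1, \dots, \delta_k, \xi_{k+1}, \dots, \xi_r \rangle$.
\end{clm}

\begin{proof}
As derivations of $R[[t]]$, we have
\[ \Phi^{-1} \partial_{t_i} \Phi = \partial_{t_i} + \underbrace{\sum_{l \ge 0} \frac{(-\ad \vartheta)^l \delta_i}{(l+1)!}}_{=: \zeta_i}, \qquad
\Phi^{-1} \xi_j \Phi = \underbrace{\sum_{l \ge 0} \frac{(-\ad \vartheta)^l \xi_j}{l!}}_{=: \zeta_j}. \]
Since $M$ is closed under the bracket, $\zeta_1, \dots, \zeta_r$ lie in $M[[t]] = M \otimes_R R[[t]]$. Their constant terms are $\delta_1, \dots, \delta_k, \xi_{k+1}, \dots, \xi_r$. As $\partial_{t_i}$ kills $K$, we get $\theta_i = \Phi \circ \zeta_i|_K$ for all $i \le r$.

Write $\zeta_i = \sum_l g_{il} \varepsilon_l$ with $g_{il} \in R[[t]]$ and $\varepsilon_l \in M$. Then $\theta_i = \sum_l \Phi(g_{il}) \cdot (\varphi \circ \varepsilon_l)$. This proves the first assertion, and it shows that
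\[ \langle \theta_1, \dots, \theta_r \rangle = \Phi \bigl( \langle \zeta_1, \dots, \zeta_r \rangle \bigr). \]
The coefficients of the power series $\langle \zeta_1, \dots, \zeta_r \rangle$ are values of $\omega$ on $(\bigwedge^r M)^{\otimes N}$, so they lie in $R$. Finally, $\Phi$ preserves $R[[t]]$ and constant terms.
\end{proof}

\subsection{Step 4: End of proof}

By \eqref{eq:gauss}, the derivations $t_i \theta_i$ for $i \le k$ and $b_j \theta_j$ for $j > k$ are logarithmic. Here $b_j$ is viewed in $L$ by the inclusion $K \subset L$. By Lemma~\ref{lem:log} and Claims~\ref{clm:div} and~\ref{clm:jac}, they all lie in $\sF_{E'} \otimes_\varphi \cO_L$. The center of $E'$ contains $x$, so $\ord_{E'} \omega = N A(E') \ge 0$. Therefore
\[ 0 \le \tilde v \bigl( \langle t_1 \theta_1, \dots, t_k \theta_k, b_{k+1} \theta_{k+1}, \dots, b_r \theta_r \rangle \bigr) \le Nks + v(g). \]
The second inequality follows from Claim~\ref{clm:jac}, because the Gauss valuation of a power series is at most the valuation of its constant term. Since $g$ does not depend on $s$, we may let $s$ tend to zero and obtain $v(g) \ge 0$. \qed

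\part{THE CRITERION AND ITS LIMITS} \label{part:III}

\section{Isotropy algebras}

In this section, $\sE \subset T_X$ is locally free and closed under the bracket. We fix a closed point $x$ and write $(R, \fm)$ for its local ring.

\subsection{Basic properties} \label{subsec:iso}

Isotropy algebras are standard in the theory of singular foliations, see for instance \cite{AS09}. The sections $\delta \in \sE_x$ with $\delta(\fm) \subset \fm$ form a Lie algebra in which $\fm \sE_x$ is an ideal, and $\fg_x$ is the quotient.

The space $N_x^*$ is the image in $\fm/\fm^2$ of $\{ f \in \fm \mid \sE_x f \subset \fm \}$. It is preserved by every such $\delta$, since $\xi \delta f = \delta \xi f + [\xi, \delta] f$, and it is killed by $\fm \sE_x$. So $\fg_x$ acts on it. Likewise, $\fg_x$ acts on $J/\fm J$ for every $\sE$-stable ideal $J \subset \widehat R$.

Let $q = \dim \fg_x$ and $p = r - q$. By linear algebra, there are $z_1, \dots, z_p \in \fm$ and a basis $\xi_1, \dots, \xi_p, \delta_1, \dots, \delta_q$ of $\sE_x$ such that $(\xi_i z_j)$ is the identity matrix and $\delta_i z_j = 0$. We call this an \emph{adapted basis}. The $\delta_i$ represent a basis of $\fg_x$, and $\fm/\fm^2 = N_x^* \oplus \langle z_1, \dots, z_p \rangle$.

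\subsection{Formal structure in the absence of nilpotents}

\begin{prp}[Formal structure] \label{prp:formal}
Assume that $\fg_x$ has no nonzero nilpotent element.
\begin{enumerate}
\item\label{it:f1} The algebra $\fg_x$ is abelian, and its weights on $N_x^*$ span $\fg_x^*$. Let $\Lambda \subset \fg_x^*$ be the group they generate.
\item\label{it:f2} The torus with character group $\Lambda$ acts faithfully on $\widehat R$, and $\widehat\sE_x$ has a basis of invariant derivations.
\item\label{it:f3} For every weight $\lambda$ of $N_x^*$, there is a nonzero $\sE$-stable ideal $J \subset \widehat R$ such that $\lambda$ is the only weight of $J/\fm J$.
\end{enumerate}
\end{prp}

\begin{proof}
A non-abelian complex Lie algebra has a non-abelian solvable subalgebra, since it is either solvable or contains $\mathfrak{sl}_2$. By Lie's theorem, the commutators in such a subalgebra are nilpotent. Hence $\fg_x$ is abelian. An element killed by all weights is nilpotent, hence zero. This proves (\ref{it:f1}).

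\subsubsection*{Splitting off the regular part}
Take an adapted basis. If $p > 0$, Zariski's lemma (see \cite{Lip65}) gives $\widehat R = R_1[[z_1]]$ with $R_1 = \ker \xi_1$ and $\xi_1 = \partial_{z_1}$. The free module $\{ \delta \in \widehat\sE_x \mid \delta z_1 = 0 \}$ is stable under $\ad \xi_1$. The operator $\sum_l (-z_1)^l (\ad \xi_1)^l / l!$ turns any basis of it into a basis commuting with $\xi_1$. Its elements are derivations of $R_1$, and their $R_1$-span is closed under the bracket.

Repeating this, we may write $\widehat R = R'[[z_1, \dots, z_p]]$ in such a way that $\widehat\sE_x$ is generated by the $\partial_{z_j}$ and a free $R'$-module $\sE' \subset \Der(R')$. This module is closed under the bracket and preserves the maximal ideal $\fm'$. Moreover,
\[ \fg_x = \sE'/\fm' \sE', \qquad N_x^* = \fm'/\fm'^2. \]

\subsubsection*{The grading}
As $\Lambda$ is countable, there is an $h \in \fg_x$ such that $\mu \mapsto \mu(h)$ is injective on $\Lambda$. Let $\delta \in \sE'$ represent $h$. The $\fg_x$-module $\fm'^l/\fm'^{l+1}$ is a quotient of $\Sym^l N_x^*$, so its weights lie in $\Lambda$. Decompose $R'/\fm'^l$ and $\sE'/\fm'^l \sE'$ into generalized eigenspaces for $\delta$ and $\ad \delta$, and pass to the limit. We obtain
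\[ R' = \prod_{\mu \in \Lambda} R'_\mu, \qquad \sE' = \prod_{\mu \in \Lambda} \sE'_\mu, \]
where the index $\mu$ refers to the eigenvalue $\mu(h)$. By the Leibniz rule, these decompositions are compatible with multiplication and with the action of $\sE'$ on $R'$.

Since $\ad \delta$ is zero on $\sE'/\fm' \sE'$, the subspace $\sE'_0$ contains a basis of $\sE'$. Giving the $z_j$ degree zero, we obtain (\ref{it:f2}).

\subsubsection*{The ideals}
Let $J' \subset R'$ be the ideal generated by $R'_\lambda \ne 0$. It is $\sE'$-stable, because $\sE'_0$ preserves $R'_\lambda$. By Artin--Rees, $J' \cap \fm'^l \subset \fm' J'$ for large $l$. This has two consequences. First, $\lambda(h)$ is the only eigenvalue of $h$ on $J'/\fm' J'$. Second, $J'/\fm' J'$ has a finite filtration by subquotients of the modules $\fm'^l/\fm'^{l+1}$, so its weights lie in $\Lambda$. By the choice of $h$, they are all equal to $\lambda$. The ideal $J = J' \widehat R$ satisfies (\ref{it:f3}).
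\end{proof}

\subsection{Reading off eigenvalues on a divisor}

\begin{lem}[Eigenvalue lemma] \label{lem:eigen}
Assume that $\fg_x$ has no nonzero nilpotent element. Let $E \subset Y$ be a divisor over $X$, and let $y \in E$ be a point over $x$ at which $Y$ and $E$ are smooth. Choose local coordinates at $y$ whose first member $u$ defines $E$. Let $\delta \in (\pi^* \sE)_y$ have value $e \in \sE_x/\fm \sE_x$ at $y$. Viewing $\delta$ as a rational vector field on $Y$, suppose that
\[ \delta - \gamma \, u \partial_u \in u \, T_E \]
for some $\gamma \in \C$. Then $e \in \fg_x$, and all eigenvalues of $e$ lie in $\gamma \cdot \Z_{\ge 0}$.
\end{lem}

\begin{proof}
Let $S = \widehat\cO_{Y, y}$. Since $X$ is normal, it is analytically irreducible, and $\widehat R \to S$ is injective by Zariski's subspace theorem \cite{Zar49}. Write $\delta = \sum a_i \varepsilon_i$, where $a_i \in \cO_{Y, y}$ and the $\varepsilon_i$ form a basis of $\sE_x$. Then $e$ is represented by $\sum a_i(y) \varepsilon_i$, and $\delta$ extends to a continuous derivation $\widehat R \to S$.

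There is a $g \in \cO_{Y, y}$, not divisible by $u$, such that $g \cdot (\delta - \gamma u \partial_u)$ lies in $u \cdot T_Y(-\log E)_y$. Since $u$ is prime in $S$ and does not divide $g$, it follows that
\begin{equation} \label{eq:lead}
\delta f - \gamma c f \in u^{c+1} S \quad \text{for all } c \ge 0 \text{ and } f \in \widehat R \cap u^c S.
\end{equation}
The case $c = 0$ shows that $e \in \fg_x$.

Let $\lambda$ be a weight of $N_x^*$, and let $J$ be the ideal from Proposition~\ref{prp:formal}(\ref{it:f3}). Let $c$ be the largest integer with $J \subset u^c S$, and let $\bar J \ne 0$ be the image of $u^{-c} JS$ in $S/(u)$. We obtain an $S$-linear surjection
\[ \ini \colon JS \to \bar J / \fm_y \bar J. \]
By Nakayama's lemma, it induces a nonzero linear map on $J/\fm J$. For $f \in J$, equation \eqref{eq:lead} gives
\[ \ini(e f) = \sum a_i(y) \ini(\varepsilon_i f) = \ini(\delta f) = \gamma c \cdot \ini(f). \]
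Hence $\gamma c$ is an eigenvalue of $e$ on $J/\fm J$. This means that $\lambda(e) = \gamma c$.
\end{proof}

\section{Proof of Theorem \ref*{thm:main}}

We may assume that $X$ is affine and that $\sE$ is free. Observe that (\ref{it:ext}) is equivalent to the inclusion
\begin{equation} \label{eq:incl} \tag{$**$}
\sF_E \subset \sE \otimes \cO_E
\end{equation}
for all divisors $E$ whose center contains $x$. Indeed, this inclusion is the case $m = 1$, which implies the others.

\subsection{Step 1: Equivalence of (\ref*{it:lc}) and (\ref*{it:ext})}

Let $\varepsilon_1, \dots, \varepsilon_r$ be a basis of $\sE$, with dual basis $\alpha_1, \dots, \alpha_r$, and let $\omega = \alpha_1 \wedge \dots \wedge \alpha_r$. If (\ref{it:ext}) holds, then $A(E) = \ord_E \omega \ge 0$ by Lemma~\ref{lem:A}.

Conversely, assume (\ref{it:lc}). Up to sign, $\alpha_i$ is the contraction of $\omega$ with $\bigwedge_{j \ne i} \varepsilon_j$. Contraction identifies $\bigwedge^{r-1} \sF_E \otimes \det \sF_E^*$ with $\sF_E^*$. So by Theorem~\ref{thm:pole},
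\[ \ord_E \alpha_i = \ord_E \Bigl( \bigwedge_{j \ne i} \varepsilon_j \Bigr) + A(E) \ge 0. \]
This is \eqref{eq:incl}.

\subsection{Step 2: A nilpotent element produces a pole}

We prove $(\ref{it:ext}) \Rightarrow (\ref{it:nil})$, following the idea of Theorem~\ref{thm:McQ}. Suppose that $0 \ne e \in \fg_x$ is nilpotent. Using an adapted basis, represent $e$ by a constant linear combination $\delta$ of $\delta_1, \dots, \delta_q$. As $\delta z_j = 0$, it acts nilpotently on all of $\fm/\fm^2$. So there are generators $f_1, \dots, f_l$ of $\fm$ with
\[ \delta f_i \in (f_{i+1}, \dots, f_l) + \fm^2. \]
Set $w_i = l + i$, let $d$ be a common multiple of the $w_i$, and put $g_i = f_i^{d/w_i}$. Let $E$ be a prime divisor over $x$ on the normalized blowup of the $\fm$-primary ideal $I = (g_1, \dots, g_l)$. Let $v$ be the multiple of $v_E$ with $v(I) = d$. Then $v(f_i) \ge w_i$ and $v(\fm^2) > 2l$. Hence
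\[ v(\delta f_i) > w_i \quad \text{for all } i. \]

Let $\Sigma$ be the non-empty set of indices with $v(f_i) = w_i$. Normalization is finite, so the residue field of $E$ is algebraic over the field generated by the residues of $g_i/g_j$ for $i, j \in \Sigma$. Furthermore, each form $d \log f_i$ has nonzero residue along $E$. It follows that the forms $d \log f_i$, $i \in \Sigma$, generate the dual of $T_E$. For these indices $v(\delta f_i / f_i) > 0$, so $\delta \in u \sF_E$.

On the other hand, $\delta$ is part of a basis of $\sE_x$, so $u^{-1} \delta \notin \sE \otimes \cO_E$. Thus \eqref{eq:incl} fails.

\subsection{Step 3: A pole produces a nilpotent element}

It remains to prove $(\ref{it:nil}) \Rightarrow (\ref{it:ext})$. Assume (\ref{it:nil}), and suppose that \eqref{eq:incl} fails for a divisor $E$ whose center contains $x$. Pick $\delta_0 \in \sF_E$ outside $\sE \otimes \cO_E$.

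Choose a resolution $\pi \colon Y \to X$ on which $E$ is a smooth divisor, and on which the line $K \delta_0$ extends to a line subbundle of $\pi^* \sE$. The second condition just asks that a rational map to $\mathbb P^{r-1}$ be resolved. Take a point $y \in E$ over $x$ and a generator $\delta$ of this subbundle at $y$. Its value $e$ at $y$ is nonzero.

By the choice of $\delta_0$, we have $\delta \in u \, \cO_E \, \delta_0 \subset u \, T_E$. Lemma~\ref{lem:eigen} with $\gamma = 0$ now shows that $e$ is a nilpotent element of $\fg_x$. This contradicts (\ref{it:nil}). \qed

\section{Sharpness of Theorem \ref*{thm:main}}

\begin{exm}[Local freeness is needed]
Let $X = \C^2/\pm 1$ and $\sF = T_X$. This foliation is canonical, and $K_\sF$ is Cartier. At the vertex, $\sF/\fm \sF$ is the Lie algebra $\mathfrak{gl}_2$ of linear vector fields on $\C^2$, which has nonzero nilpotent elements. So local freeness cannot be weakened to the assumption that $K_\sF$ is Cartier.
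\end{exm}

\begin{exm}[One blowup does not detect the obstruction]
Let $\mathrm{SL}_2$ act on the space $X$ of binary forms of degree $d \ge 4$. The forms with infinite stabilizer lie in a subset of codimension at least two, so the orbits define a free foliation of rank three. Its isotropy algebra at the origin is $\mathfrak{sl}_2$. By Theorem~\ref{thm:main}, it is not log canonical there. Yet the blowup of the origin has $A(E) = 0$, because general orbits in $\mathbb P^d$ are still three-dimensional. Note also that $\mathfrak{sl}_2$ has a basis of semisimple elements, so it is not enough to test the members of one basis.
\end{exm}

\part{COROLLARIES} \label{part:IV}

\section{Extension of leafwise forms}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
The statement is local on $X$. After shrinking, let $X' \to X$ be an index one cover for $K_\sF + D$, as in \cite[Def.~5.19]{KM98}. It is \'etale in codimension one, so $\sE$ pulls back reflexively to the corresponding sheaf $\sE'$ of a reduced foliated pair on $X'$.

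Divisorial valuations of $\C(X')$ restrict to multiples of divisorial valuations of $K$, and each of the latter arises in this way. If $E'$ lies over $E$, then $T_{E'} = T_E \otimes \cO_{E'}$, since ramification is tame in characteristic zero. So pulling back multiplies logarithmic orders by the ramification index. By Lemma~\ref{lem:A}, the pair on $X'$ is log canonical, and it suffices to prove the assertion there.

We may thus assume that $(\det \sE)^*$ has a generator $\omega$. Forms of degree $r$ are multiples of $\omega$, and $\ord_E \omega \ge 0$. By reflexivity, every form $\alpha$ of degree $r - 1$ is the contraction of $\omega$ with a section $\delta$ of $\sE$. Theorem~\ref{thm:pole} with $k = 1$ gives
\[ \ord_E \alpha = \ord_E \delta + A(E) \ge 0. \qedhere \]
\end{proof}

\section{Canonical singularities}

\begin{proof}[Proof of Corollary~\ref{cor:can}]
The hypothesis excludes nonzero nilpotent elements, so $\sF$ is log canonical by Theorem~\ref{thm:main}. Suppose that it is not canonical. Since $K_\sF$ is Cartier, there is a non-invariant divisor $E \subset Y$ with $A(E) = 0$. The inclusion $\sF_E \subset \sF \otimes \cO_E$ from \eqref{eq:incl} has colength $A(E)$, so it is an equality.

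As $E$ is not invariant, $\sF_Y$ has a section $\xi$ at the generic point of $E$ with $\xi u = 1$. The field $\delta = u \xi$ is congruent to $u \partial_u$ modulo $u \, T_E$. In particular, it is part of a basis of $\sF_E$. At a general point $y \in E$, it is therefore a section of $\pi^* \sF$ with nonzero value $e$. By Lemma~\ref{lem:eigen} with $\gamma = 1$, the element $e$ lies in $\fg_{\pi(y)}$ and all its eigenvalues are non-negative integers. This contradicts the hypothesis.
\end{proof}

\section{Foliations with trivial tangent sheaf}

\begin{proof}[Proof of Corollary~\ref{cor:trivial}]
Let $G = \Aut^0(X)$ and $\fh = H^0(X, \sF) \subset \Lie G$. The algebra $\fg_x$ consists of the elements of $\fh$ that vanish at $x$. Call a nonzero element of $\Lie G$ \emph{additive} if it generates a subgroup isomorphic to $\mathbb G_a$.

If $e \in \fh$ is additive, the subgroup it generates has a fixed point $x$ by Borel's theorem. Then $e \in \fg_x$ is nilpotent, and $\sF$ is not log canonical by Theorem~\ref{thm:main}.

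Now assume that $\fh$ has no additive element. We first show that $\fh$ is abelian. Otherwise it has a non-abelian solvable subalgebra $\mathfrak b$. By \cite{Ros56}, $G$ is the product of its center $Z$ and its maximal connected affine subgroup $G_{\mathrm{aff}}$. Hence $(\mathfrak b + \Lie Z) \cap \Lie G_{\mathrm{aff}}$ is solvable and has the same derived algebra as $\mathfrak b$. By Lie's theorem, the nonzero elements of $[\mathfrak b, \mathfrak b]$ are additive, a contradiction.

Let $e \in \fg_x$ be nilpotent. Since $\fh$ is abelian, $e$ acts as zero on $(\fm_x/\fm_x^2)/N_x^* \cong (\fh/\fg_x)^*$. So it acts nilpotently on $\fm_x/\fm_x^2$, and hence on every $\cO_{X,x}/\fm_x^l$. For large $l$, the latter is a faithful representation of the stabilizer of $x$ in $G$. It follows that $e$ is zero or additive, so $e = 0$. By Theorem~\ref{thm:main}, $\sF$ is log canonical.
\end{proof}

\end{document}
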